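\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def \be {\begin{equation}}
\def \ee {\end{equation}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\Tr}{\mathop{\rm Tr}}
\def \bk {\mathbf{k}}
\def \bv {\mathbf{v}}
\def \cI {\mathcal{I}}

\begin{document}
\title{Exact Criterion for Finite Transplanckian Entanglement Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded transplanckian dispersion relations have been proposed as a cure for the UV divergence of horizon entanglement entropy, but WKB estimates have not settled whether they work. We find a necessary and sufficient condition for the exact vacuum entropy of a sphere to be finite, valid for every isotropic dispersion relation $\omega(k)$ in four dimensions. For increasing concave $\omega$ it requires a limiting frequency $k_0$ with $\int^\infty (k_0-\omega)^2\,k\ln k\,dk<\infty$. Unruh's relation satisfies this, while many bounded relations do not. Under the same condition, the entropy across a black hole horizon stays finite at all times as the free-fall vacuum of a massive field evolves. In de Sitter space, a stationary Gaussian state of this field with finite horizon entropy exists precisely when, in addition, $k_0>3H/2$, and it is unique.
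\end{abstract}
\maketitle

The vacuum of a quantum field is correlated across a horizon, and the entropy of these correlations is a natural candidate for part of the black hole entropy. It grows with the area, but the coefficient is UV divergent. This is found both from the reduced density matrix \cite{BKLS,Sred} and by counting modes outside a brick wall \cite{hooft}.

One may hope that the divergence disappears if the field obeys a transplanckian dispersion relation (TDR) \cite{Unruh,Corley}. Chang, Chu and Lin \cite{CCL} imposed a bounded TDR on the radial momentum in the static frame, and obtained a finite WKB entropy. Jacobson and Parentani \cite{JP} objected that modes pile up in that frame and restore the divergence. They imposed the TDR in a freely falling frame instead. There the WKB entropy of the thermal atmosphere is finite for superluminal dispersion, but the subluminal case, which contains the bounded TDRs, could not be decided. Nesterov and Solodukhin \cite{NS,review} concluded from the heat kernel on a cone that the entanglement entropy diverges however fast the inverse propagator grows. On the other hand, numerical work on continuous tensor network states, which are unentangled at short distances, gives finite values \cite{FV}. To our knowledge, no exact criterion separating the two behaviors has been given. In this letter we derive one for the von Neumann entropy itself, with no WKB approximation, brick wall or replica continuation. It needs no smoothness, monotonicity or boundedness of the TDR.

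We begin by expressing the entropy through an integral operator with an explicit kernel. This suggests a criterion, which we prove to be sufficient and then necessary. We apply it to flat space, to a black hole and to de Sitter space, and close by comparing with the earlier results and stating what remains open.

{\it Entanglement Entropy without Brick Wall.---}
Take a spherically symmetric metric in free-fall (Painlev\'e-Gullstrand) form,
\be \label{metric}
ds^2=-dt^2+(dr-v\,dt)^2+r^2d\Omega_2^2 .
\ee
The slices of constant $t$ are flat. Minkowski space has $v=0$, the black hole has $v=-\sqrt{2M/r}$, and de Sitter space has $v=Hr$. The horizon is the sphere $v^2=1$. With $\bv=v\hat{\bf r}$ and $D=\sqrt{-\nabla^2}$, a scalar field with TDR $\omega(k)>0$ in the free-fall frame obeys
\be \label{eom}
\partial_t\phi+\bv\cdot\nabla\phi=\pi,\quad
\partial_t\pi+\nabla\cdot(\bv\pi)=-\omega^2(D)\phi .
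\ee
On a slice, consider the pure Gaussian state
\be \label{state}
\Psi[\phi]\propto\exp\Big(-\frac12\int\phi\,Z(D)\,\phi\Big),
\ee
where $Z=a+ib$ is any measurable function of $k$ with $a>0$. The vacuum is $Z=\omega$. Complex $Z$ will be needed in de Sitter space. Twice the symmetrized covariance of $(\phi,\pi)$ is
\be \label{W}
C=W^TW,\qquad
W=\frac1{\sqrt a}\begin{pmatrix}1&-b\\0&a\end{pmatrix}.
\ee
To the smeared field $\phi(F_1)+\pi(F_2)$ we assign the vector $WF$ in $L^2\oplus L^2$. Its squared norm is twice the variance. Since $\det W=1$, commutators are given by the standard symplectic matrix $J$.

Let $P$ be the projector on the ball $r<R$, and define
\be \label{QB}
Q=WPW^{-1},\qquad B=Q-Q^\dagger .
\ee
Suppose for now that $W$ is bounded. The argument of this paragraph holds for any bounded invertible symplectic $W$, translation invariant or not. The range of $Q$ consists of the inside modes. Its kernel consists of the outside modes, which form the symplectic complement of the range. If $E$ is the orthogonal projector on the range, it follows that $Q=(EJE)^{-1}EJ$. Thus $QQ^\dagger=|EJE|^{-2}$ on the range. The eigenvalues of this operator are $\nu_j^2$, each taken twice, where $\nu_j\geq1$ are the symplectic eigenvalues of the reduced state. In block form,
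\be
Q=\begin{pmatrix}1&X\\0&0\end{pmatrix},\quad
B=\begin{pmatrix}0&X\\-X^\dagger&0\end{pmatrix},
\ee
with $XX^\dagger=QQ^\dagger-1$ on the range. So the nonzero singular values $\sigma_1\ge\sigma_2\ge\cdots$ of $B$ are the numbers $(\nu_j^2-1)^{1/2}$, each taken four times.

We use the standard description of such a state \cite{BR,CH,LX}. It is a product of two-mode squeezed states, one for each $\nu_j$. If $\sum_j(\nu_j-1)<\infty$, the Fock space is the tensor product of an inside and an outside factor, and the reduced density matrix has entropy
\be \label{S}
S=\sum_j\Big[\frac{\nu_j+1}2\ln\frac{\nu_j+1}2-\frac{\nu_j-1}2\ln\frac{\nu_j-1}2\Big].
\ee
Otherwise, and in particular if $B$ is not compact, $S=\infty$.

A term of \eq{S} increases without bound with $\sigma=(\nu^2-1)^{1/2}$, and behaves as $\frac12\sigma^2\ln(1/\sigma)$ for small $\sigma$. We therefore introduce the convex function
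\be
\Phi(\sigma)=\int_0^\sigma y\ln(e+1/y)\,dy ,
\ee
which lies between $\frac12\sigma^2\ln(e+1/\sigma)$ and twice that value. Let $\cI$ be the class of compact operators with $\Tr\Phi(|B|)<\infty$. It is an ideal of the bounded operators, with the symmetric norm $\|B\|_\Phi=\inf\{\lambda:\Tr\Phi(|B|/\lambda)\le1\}$ \cite{Simon}. Both this norm and $\Tr\Phi(|B|)$ are lower semicontinuous under weak convergence. Separating the terms with $\sigma_i<1/i$ gives
\be \label{logsum}
\Tr\Phi(|B|)\le c+c\sum_i\sigma_i^2\ln(i+1).
\ee
Here and below $c$ denotes positive constants that may change from place to place.

To summarize, $S$ is finite if and only if $B\in\cI$, and a bound on $S$ implies a bound on $\Tr\Phi(|B|)$.

{\it Transplanckian criterion.---}
In momentum space $P$ has the kernel $\hat P(|\bk-\bk'|)$, where
\be \label{Phat}
\hat P(q)=\frac{\sin qR-qR\cos qR}{2\pi^2q^3},\quad
\hat P^2\le\frac{c}{(1+q)^4}.
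\ee
Put $g=W(k)W(k')^{-1}$. The kernels of $Q$ and $B$ are $\hat Pg$ and $\hat P\,[g-(g^{-1})^T]$. We use these kernels to define $Q$ and $B$ also when $W$ is unbounded. Write $|g|^2=\Tr g^Tg$. From \eq{W} and $\det g=1$ one finds
\be \label{gnorm}
|g|^2=2+\delta^2,\qquad |g-(g^{-1})^T|^2=2\delta^2,
\ee
where
\be \label{delta}
\delta^2(k,k')=\frac{|Z(k)-Z(k')|^2}{a(k)\,a(k')} .
\ee
For the vacuum, $\delta^2=(\omega-\omega')^2/\omega\omega'$. In general $\delta=2\sinh(d/2)\ge d$, where $d$ is the hyperbolic distance between $Z(k)$ and $Z(k')$ in the right half plane. The addition formula for $\sinh$ gives, for any three points,
\be \label{tri}
\delta_{13}\le\delta_{12}+\delta_{23}+\delta_{12}\delta_{23}.
\ee

By \eq{gnorm}, the squared Hilbert-Schmidt norm of $B$ is $\|B\|_2^2=2\int d^3k\,d^3k'\,\hat P^2\delta^2$. The entropy carries one more logarithm, and we will show that it is governed by
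\be \label{I}
I[Z]=\int d^3k\,d^3k'\,\frac{\ln(2+k+k')}{(1+|\bk-\bk'|)^4}\,\delta^2(k,k').
\ee
The finiteness of $I$ does not depend on the unit of length.

There is a reduced form of this condition. Let $\tau=\Tr C=(1+|Z|^2)/a$, and suppose that for some $K\ge2$
\begin{gather}
\int_0^{K'}k^2\tau\,dk<\infty\quad\text{for all }K'<\infty, \label{IR}\\
\int_K^\infty dk\,k^2\ln k\int_k^{4k}dk'\,\frac{\delta^2(k,k')}{(1+k'-k)^2}<\infty . \label{UV}
\end{gather}
We show that these imply $I<\infty$. The converse will come out of the next two sections.

The first step is an inequality of Hardy type, which forces $Z$ to saturate. Let $O_j=[2^j,2^{j+1})$ with $2^j\ge K$, and let $m_j^2$ be the mean of $\delta^2$ over $O_j\times O_{j+1}$. Then \eq{UV} gives $\sum j4^jm_j^2<\infty$. Choose $k_j\in O_j$ such that the mean of $\delta^2(k_j,k')$ over $k'\in O_{j+1}$ is at most $m_j^2$. Apply the triangle inequality for $d$ along $k_j,k',k'',k_{j+1}$, and average over $k'\in O_{j+1}$ and $k''\in O_{j+2}$. This yields
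\be
d(Z(k_j),Z(k_{j+1}))\le m_j+2m_{j+1}.
\ee
Hence $Z(k_j)$ converges to a point $Z_\infty$ of the open half plane, and its distance $d_j$ from that point satisfies
\be
\sqrt j\,2^jd_j\le3\sum_{i\ge j}2^{j-i}\sqrt i\,2^im_i .
\ee
Young's convolution inequality gives $\sum j4^jd_j^2<\infty$. Let $\delta_k$ be the value of $\delta$ between $Z(k)$ and $Z_\infty$. By \eq{tri}, the mean of $\delta_k^2$ over $O_{j+1}$ is at most $c(m_j^2+d_j^2)$. Since $\delta_k^2\le c\tau$, \eq{IR} controls the low momenta, and we obtain
\be \label{hardy}
N:=\int_0^\infty dk\,\frac{k^2\ln(2+k)}{1+k}\,\delta_k^2<\infty .
\ee

Now take $k\le k'$ in \eq{I}. For $K\le k\le k'\le4k$, the angular integration produces the weight
\be
8\pi^2kk'\int_{k'-k}^{k'+k}\frac{q\,dq}{(1+q)^4}\le\frac{c\,k^2}{(1+k'-k)^2},
\ee
so this region is controlled by \eq{UV}. In the rest, $1+|\bk-\bk'|\ge c(1+k')$, and $\delta^2\le3(\delta_k^2+\delta_{k'}^2+\delta_k^2\delta_{k'}^2)$ by \eq{tri}. Integrated over $k\le k'$ with the weight $k^2k'^2\ln(2+k')/(1+k')^4$, the three terms are at most $cN$, $cN$ and $cN^2$. Therefore $I<\infty$.

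{\it UV Finiteness.---}
Assume $I<\infty$. Then $\|B\|_2^2\le cI$. To gain the extra logarithm we approximate $B$ by operators of finite rank. For $\kappa=1,2,4,\ldots$, let $B_\kappa$ be obtained by restricting the kernel to $k,k'\le\kappa$ and replacing the exponential in
\be
\hat P=(2\pi)^{-3}\int_{r<R}d^3x\;e^{-i(\bk-\bk')\cdot{\bf x}}
\ee
by its Taylor polynomial of degree less than $n=\lceil12\kappa(1+R)\rceil$. The error in the exponential is at most $(2\kappa R)^n/n!\le2^{-n}$. The polynomial contains at most $n^3$ monomials in $\bk$. Also, $g$ and $(g^{-1})^T$ are each the product of a $2\times2$ matrix depending on $k$ and one depending on $k'$. So $B_\kappa$ has rank at most $4n^3$, and
\begin{align}
\sum_{i>4n^3}\sigma_i^2&\le\|B-B_\kappa\|_2^2\le c\,4^{-n}(1+2\kappa)^4I \nonumber\\
&\quad+2\int_{\max(k,k')>\kappa}d^3k\,d^3k'\,\hat P^2\delta^2 .
\end{align}
Sum this over $\kappa$. On the left, $\sigma_i^2$ appears at least $\frac13\log_2i-c$ times. On the right, the first term is summable, and each pair $(k,k')$ appears at most $c\ln(2+k+k')$ times. We conclude that
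\be \label{upper}
\sum_i\sigma_i^2\ln(i+1)\le c\,I[Z],
\ee
with $c$ uniform for $R$ in a bounded range. By \eq{logsum}, $B\in\cI$.

For a massless field $W$ is unbounded, and we must check that $B$ still determines the entropy. Fixing $\bk'$ in \eq{I} shows that $\tau/(1+k)^4$ is integrable in $d^3k$. Hence $WF$ is square integrable for all smooth $F$ of compact support, and these vectors are dense. By \eq{gnorm}, the kernel of $Q$ is square integrable when either momentum is confined to a bounded set. For every $\xi\in L^2$, the functions $Q\xi$ and $Q^\dagger\xi$ are thus locally square integrable and differ by $B\xi$. If $\eta\in L^2$ has bounded support in momentum, then $\xi=Q\eta$ is in $L^2$, and $Q\xi=\xi$ because $P^2=P$. It follows that
\be
\|\xi\|^2=\langle\eta,Q^\dagger\xi\rangle=\langle\eta,\xi-B\xi\rangle .
\ee
So $Q$ is a bounded projection, with $\|Q\|\le1+\|B\|$.

This bound is locally uniform in the radius. Consequently $WP_{R'}F\to WP_RF$ weakly as $R'\to R$. We may smooth $P_{R'}F$ for $R'<R$, and $(1-P_{R'})F$ for $R'>R$, by a convolution, which commutes with $W$. This shows that the range and kernel of $Q$ are the closed spans of the test functions supported strictly inside and strictly outside the sphere. The derivation of \eq{S} therefore applies, and $S<\infty$.

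{\it UV Divergence.---}
Conversely, assume $B\in\cI$, and choose units with $R=1$. The logarithm will now come from the degeneracy of the partial waves. In the sector of angular momentum $\ell$, the kernel $\hat P$ becomes
\be
P_\ell(k,k')=\frac2\pi\int_0^1\psi(kr)\psi(k'r)\,dr,\quad \psi(x)=xj_\ell(x),
\ee
acting on $L^2(dk)$. Each singular value $\sigma$ in this sector is repeated $2\ell+1$ times, so $(2\ell+1)\sigma^2\le\|B\|_2^2$. This implies $\Phi(\sigma)\ge c\,\sigma^2\ln(\ell+2)$, and hence
\be \label{waves}
\int dk\,dk'\,\delta^2\sum_\ell(2\ell+1)\ln(\ell+2)\,P_\ell^2<\infty .
\ee
Without the logarithm the sum over $\ell$ is known exactly:
\be \label{w}
w:=\sum_\ell(2\ell+1)P_\ell^2=8\pi^2kk'\int_{|k-k'|}^{k+k'}q\hat P^2dq .
\ee
For almost every $k'$ we have $\int w\delta^2dk<\infty$ and $\hat P(k')\ne0$. For such $k'$, the function $w/k^2$ is continuous and positive on $k\ge0$, and \eq{tri} gives $\tau(k)\le c(1+\delta^2)$. This proves \eq{IR}.

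Next let $4\le k\le k'\le4k$. By \eq{Phat}, the integral of $q\hat P^2$ over any interval $[p,p+2]$, $p\ge0$, is at least $c(1+p)^{-3}$. Adding such intervals in \eq{w} gives
\be \label{wlow}
w\ge c\,k^2/(1+k'-k)^2 .
\ee
We claim that the waves with $\ell\le\sqrt k$ contribute little to this. With $L=\ell(\ell+1)$ we have $\psi''=-(1-L/x^2)\psi$. The quantity
\be
\mathcal E=\psi'^2+(1-L/x^2)\psi^2
\ee
has derivative $2L\psi^2/x^3\ge0$ and tends to $1$, so $\mathcal E\le1$. For $x\ge k$ we have $L/x^2\le1/2$, and therefore $|\psi|\le\sqrt2$ and $|\psi'|\le1$. The differential equation also gives
\begin{align}
\tfrac\pi2(k'^2-k^2)P_\ell&=k\psi'(k)\psi(k')-k'\psi(k)\psi'(k'),\nonumber\\
\pi k\,P_\ell(k,k)&=k\,\mathcal E(k)-\psi(k)\psi'(k).
\end{align}
The first identity shows that $|P_\ell|\le c/(k'-k)$. The second, with the Cauchy-Schwarz inequality, shows that $|P_\ell|\le c$. Thus the waves with $\ell\le\sqrt k$ contribute at most $ck/(1+k'-k)^2$ to $w$. Comparing with \eq{wlow}, for large $k$ at least half of $w$ comes from $\ell>\sqrt k$, where $\ln(\ell+2)\ge\frac12\ln k$. Now \eq{waves} gives \eq{UV}, and so $I<\infty$.

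Finally, take any regulated states $Z_n$ with bounded $W_n$ and with $Z_n\to Z$ almost everywhere. Suppose their entropies are bounded along a subsequence. The corresponding kernels $B_n$ are then bounded in $L^2$ and converge pointwise, so they converge weakly to $B$. Lower semicontinuity gives $B\in\cI$, and again $I[Z]<\infty$.

We have reached our main theorem. {\it Let $Z(k)$ be any measurable function with positive real part, for instance the vacuum $Z=\omega$ of any isotropic TDR, and take a sphere of any radius.}
{\bf (i)} {\it If $I[Z]<\infty$, the Fock space factorizes across the sphere and the von Neumann entropy is finite, with no cutoff.}
{\bf (ii)} {\it If $I[Z]=\infty$, the entropy tends to infinity along every sequence of regulated states as above.}
{\it The condition $I[Z]<\infty$ is equivalent to \eq{IR} and \eq{UV} together, and it implies \eq{hardy}.}

{\it Examples.---}
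For smooth states there is a simple test. Suppose that $Z$ is locally absolutely continuous for $k\ge K$ and stays in a compact part of the half plane. Then $\delta^2\le c\,p\int_k^{k'}|Z'(y)|^2dy$, with $p=k'-k$. For fixed $y$ and $p$, the momentum $k$ in \eq{UV} ranges over an interval of length at most $p$, with $k\le y$ and $p\le3y$. Hence \eq{UV} follows from
\be \label{grad}
\int_K^\infty k^3\ln k\,|Z'(k)|^2dk<\infty .
\ee

We start with the flat space vacuum. Here \eq{IR} says that $\omega+1/\omega$ is locally integrable in $d^3k$, which allows a massless field. Assume this, and let $\omega$ be nondecreasing at large $k$. By \eq{hardy}, a finite entropy requires that $k_0=\omega(\infty)$ be finite and that
\be \label{crit}
\int^\infty(k_0-\omega)^2\,k\ln k\,dk<\infty .
\ee
If $\omega$ is also concave at large $k$, then $k\omega'(k)\le2[k_0-\omega(k/2)]$, so \eq{crit} implies \eq{grad}. {\it For such TDRs the entropy is finite if and only if \eq{crit} holds.}

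In particular, every TDR that increases without bound gives infinite entropy. Unruh's relations $\omega=k_0[\tanh((k/k_0)^n)]^{1/n}$ satisfy \eq{grad} and give finite entropy. The Corley-Jacobson relation $\omega^2=k^2-k^4/4k_0^2$ must be continued to large $k$, and gives finite entropy if $\omega$ is held at its maximum value $k_0$. That boundedness is not enough is shown by
\be \label{family}
\omega=k\,[1+(k/k_0)^\gamma]^{-1/\gamma},\qquad\gamma>0 .
\ee
All of these are bounded, concave, and linear at small $k$. Since $k_0-\omega\propto k^{-\gamma}$ at large $k$, the entropy is finite exactly when $\gamma>1$.

We turn to the black hole, where translation invariance is lost. Let $\bv(t,{\bf x})$ be any smooth spherically symmetric flow whose gradient is bounded on each finite time interval. This includes $v=-\sqrt{2M/r}$ joined to a smooth core behind the horizon, and also time dependent flows describing collapse. Let $0<m\le\omega\le k_0$, and let the state at $t=0$ be the free-fall vacuum $Z=\omega$. We claim that {\it the entropy across the horizon is finite for all $t\ge0$ if and only if $I[\omega]<\infty$}. The same is true for any other sphere centered at $r=0$.

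Necessity is the main theorem applied at $t=0$. For sufficiency, let $h$ be one of $\omega^2$, $\omega^{1/2}$, $\omega^{-1/2}$. The commutator $[P,h(D)]$ has the kernel $\hat P\,[h(k')-h(k)]$, and $|h(k')-h(k)|\le c\delta$. The proof of \eq{upper} applies to this kernel unchanged. So $\|[P,h(D)]\|_\Phi$ is finite, uniformly for bounded $R$.

Now pass to comoving coordinates. Let $U_t$ be the unitary operator that transports functions along the flow, so that $\partial_tU_t=-(\bv\cdot\nabla+\frac12\theta)U_t$ with $\theta=\nabla\cdot\bv$ and $U_0=1$. The solution of \eq{eom} is $U_tT(t,0)$ applied to the initial fields, where $T(t,t')$ is the propagator generated by
\be
A(t)=U_t^\dagger\begin{pmatrix}\theta/2&1\\-\omega^2(D)&-\theta/2\end{pmatrix}U_t .
\ee
This generator is bounded, so $T$ is bounded, invertible and symplectic.

Fix a time $t$ and a radius $R$. Let $R(t')$ be the flow line with $R(t)=R$, and let $P_0$ be the projector on $r<R(0)$. Then $U_{t'}P_0U_{t'}^\dagger=P_{R(t')}$. Multiplication by $\theta$ commutes with this projector. The only nonzero entry of $[P_0,A(t')]$ is therefore $-U_{t'}^\dagger[P_{R(t')},\omega^2(D)]U_{t'}$, which is bounded in $\cI$ for $0\le t'\le t$. The identity
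\be
[P_0,T(t,0)]=\int_0^tdt'\,T(t,t')\,[P_0,A(t')]\,T(t',0)
\ee
now shows that $[P_0,T(t,0)]\in\cI$. At time $t$ the matrix $W$ is replaced by $VU_t^\dagger$, with $V=WT(t,0)^\dagger$. Hence
\be
Q=VP_0V^{-1}=P_0+[V,P_0]V^{-1}.
\ee
Both factors of $V$ have their commutator with $P_0$ in $\cI$. So $B=Q-Q^\dagger\in\cI$, which proves the claim.

The mass $m$ was needed only to make the initial $W$ bounded. For a massless bounded TDR with $I[\omega]<\infty$, such as Unruh's, one can keep the massless dynamics and start from $Z=\max(\omega,m)$. This does not increase $\delta$, and the entropy is again finite at all times.

In de Sitter space we can treat the stationary states themselves. Let $\omega$ be nondecreasing, with $\omega\ge m>0$. We claim that {\it a stationary state of the form \eq{state} with finite horizon entropy exists if and only if $k_0=\omega(\infty)$ is finite, \eq{crit} holds, and}
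\be \label{dS}
k_0>3H/2 .
\ee
{\it When it exists, it is unique.}

Along a mode the physical momentum is $k=e^s$, with $s=-Ht$. By \eq{eom}, the mode obeys $\dot\phi=\pi$ and $\dot\pi=-3H\pi-\omega^2\phi$. The state is annihilated by $\pi-iZ\phi$, and it is stationary precisely when
\be \label{ric}
\dot Y=i(\mu^2-Y^2),\quad \mu^2=\omega^2-\tfrac94H^2,
\ee
where $Y=Z-3iH/2$ and the dot is $-H\,d/ds$. The shift from $Z$ to $Y$ leaves $\delta$ unchanged.

Suppose first that the entropy is finite. Let $C$ now be the matrix \eq{W} built from $Y$, and $C^\infty$ the one built from the limit $Y_\infty$ in \eq{hardy}. The eigenvalues of $g^Tg$ are $e^{\pm d}$, so $|C-C^\infty|\le c(\delta_k+\delta_k^2)$. Let $\epsilon(s)$ be the integral of $|C-C^\infty|$ over $[s,s+1]$. By \eq{hardy}, $\epsilon\to0$ and $\int^\infty se^{2s}\epsilon^2ds<\infty$. Equation \eq{ric} implies the linear equations
\be
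\dot C_{11}=2C_{12},\qquad \dot C_{12}=C_{22}-\mu^2C_{11}.
\ee
Average them with a fixed smooth nonnegative weight translated to $[s,s+1]$. After integration by parts the left sides are $O(\epsilon)$. The first equation gives $C_{12}^\infty=0$, so $Y_\infty$ is a positive real number $\mu_\infty$, and $C_{22}^\infty=\mu_\infty^2C_{11}^\infty$. The second then says that the average of $(\mu^2-\mu_\infty^2)C_{11}$ is $O(\epsilon)$. Now $C_{11}$ is positive, its average tends to $1/\mu_\infty$, and $\mu^2$ is monotone. It follows that $\mu^2\to\mu_\infty^2$ and
\be
0\le\mu_\infty^2-\mu^2(s+1)\le c\,\epsilon(s).
\ee
Thus $k_0^2=\mu_\infty^2+9H^2/4$, which gives \eq{dS}, and \eq{crit} holds.

The flow \eq{ric} acts by M\"obius maps preserving the half plane, so two solutions stay a constant hyperbolic distance apart. If both have finite entropy, both satisfy \eq{hardy} with the same limit $\mu_\infty$. They must then coincide, which proves uniqueness.

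Conversely, assume \eq{crit} and \eq{dS}. Put $\mu_\infty=(k_0^2-9H^2/4)^{1/2}$, $f=k_0^2-\omega^2$ and $\bar f(s)=\int_s^\infty f\,ds'$. By \eq{crit} and Young's inequality, $\int^\infty se^{2s}(f^2+\bar f^2)\,ds<\infty$. The Volterra equation
\be
\chi(t)=e^{i\mu_\infty t}+\int_{-\infty}^t\frac{\sin\mu_\infty(t-t')}{\mu_\infty}\,f\chi\,dt'
\ee
is solved by iteration, and its solution obeys $\ddot\chi+\mu^2\chi=0$. This is the in-vacuum mode familiar from transplanckian cosmology \cite{cosmo}. The function $Y=-i\dot\chi/\chi$ solves \eq{ric}, and conservation of the Wronskian gives $a=\mu_\infty/|\chi|^2>0$. At large $s$ we have $Y=\mu_\infty+O(\bar f)$, so that $dY/ds=O(f+\bar f)$ by \eq{ric}. Hence \eq{grad} holds.

It remains to check \eq{IR}. The function $u=e^{-3Ht/2}\chi$ obeys $\ddot u+3H\dot u+\omega^2u=0$, and $k^3\tau=(|u|^2+|\dot u|^2)/\mu_\infty$. We therefore need $\int^\infty(|u|^2+|\dot u|^2)\,dt<\infty$. Since $\omega$ does not increase with $t$, the energy $|\dot u|^2+\omega^2|u|^2$ decreases at least at the rate $6H|\dot u|^2$. So $u$ and $\dot u$ are bounded at late times, and $\dot u$ is square integrable. The identity
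\be
\frac d{dt}\Big[{\rm Re}\,u^*\dot u+\frac{3H}2|u|^2\Big]=|\dot u|^2-\omega^2|u|^2,
\ee
together with $\omega\ge m$, shows that $u$ is square integrable as well. This completes the proof.

{\it Discussions.---}
The conclusion of \cite{CCL}, that Unruh's TDR makes the entropy finite, turns out to hold for the exact entropy once the TDR is imposed in the free-fall frame. The general hypothesis used there, boundedness, is not sufficient in this frame, as \eq{family} shows. The rate of saturation decides the subluminal case, and \eq{crit} is the exact form, for the states studied here, of the dependence on very high momenta anticipated in \cite{JP}. The divergence found in \cite{NS} for growing TDRs is confirmed for spheres without replicas, and it does not extend to rapidly saturating ones. The finite superluminal result of \cite{JP} concerns a different quantity. It counts the thermal outgoing modes, whereas $S$ includes all correlations across the sphere.

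The criterion has a simple heuristic reading. An octave of momentum around $k$ contains about $(kR)^2$ modes that straddle the sphere. Each is squeezed by an amount $\sigma\sim1-\omega/k_0$ and carries entropy of order $\sigma^2\ln(1/\sigma)$. Summing over octaves suggests \eq{crit}. Mathematically, \eq{I} is a logarithmic refinement of an $H^{1/2}$ norm. Such norms are classical in the theory of Hankel operators and in Szeg\H{o}'s theorem \cite{Peller}, which has been used to bound the entanglement of harmonic chains \cite{UF}.

In de Sitter space, finite entropy places an upper bound $2k_0/3$ on the Hubble rate. It also selects the in-vacuum from all the stationary states \eq{state}, so that the analogues of the $\alpha$-vacua have infinite entropy.

Some questions are left open. We have treated spherical horizons and isotropic TDRs, and not the planar Rindler horizon or the static frame model of \cite{CCL}. For the black hole, finiteness is proved at every finite time, but the divergence for $I=\infty$ is proved only on the initial slice, and we have not constructed the stationary late time state. We have also not evaluated the finite entropy, whose value would be needed for a comparison with the Bekenstein-Hawking formula.

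\begin{thebibliography}{99}
\bibitem{BKLS} L.~Bombelli, R.~K.~Koul, J.~Lee and R.~D.~Sorkin, Phys.\ Rev.\ D {\bf 34}, 373 (1986).
\bibitem{Sred} M.~Srednicki, Phys.\ Rev.\ Lett.\ {\bf 71}, 666 (1993).
\bibitem{hooft} G.~'t~Hooft, Nucl.\ Phys.\ B {\bf 256}, 727 (1985).
\bibitem{Unruh} W.~G.~Unruh, Phys.\ Rev.\ D {\bf 51}, 2827 (1995).
\bibitem{Corley} S.~Corley and T.~Jacobson, Phys.\ Rev.\ D {\bf 54}, 1568 (1996).
\bibitem{CCL} D.~Chang, C.-S.~Chu and F.-L.~Lin, ``Transplanckian entanglement entropy,'' hep-th/0306055.
\bibitem{JP} T.~Jacobson and R.~Parentani, ``Black hole entanglement entropy regularized in a freely falling frame,'' hep-th/0703233.
\bibitem{NS} D.~Nesterov and S.~N.~Solodukhin, arXiv:1007.1246; arXiv:1008.0777.
\bibitem{review} S.~N.~Solodukhin, ``Entanglement entropy of black holes,'' arXiv:1104.3712.
\bibitem{FV} A.~Franco-Rubio and G.~Vidal, arXiv:1706.02841.
\bibitem{BR} A.~Botero and B.~Reznik, Phys.\ Rev.\ A {\bf 67}, 052311 (2003).
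\bibitem{CH} H.~Casini and M.~Huerta, ``Entanglement entropy in free quantum field theory,'' arXiv:0905.2562.
\bibitem{LX} R.~Longo and F.~Xu, ``Von Neumann entropy in QFT,'' arXiv:1911.09390, Sec.~2.3.
\bibitem{Simon} B.~Simon, {\it Trace Ideals and Their Applications}, 2nd ed.\ (AMS, 2005).
\bibitem{cosmo} J.~Martin and R.~H.~Brandenberger, Phys.\ Rev.\ D {\bf 63}, 123501 (2001); J.~C.~Niemeyer, Phys.\ Rev.\ D {\bf 63}, 123502 (2001).
\bibitem{Peller} V.~V.~Peller, {\it Hankel Operators and Their Applications} (Springer, 2003).
\bibitem{UF} R.~G.~Unanyan and M.~Fleischhauer, Phys.\ Rev.\ Lett.\ {\bf 95}, 260604 (2005).
\end{thebibliography}

\end{document}
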